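# Exact Inequalities for Competing and Coexisting Superconductivity and Stripe Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tranquada *et al.* found that superconductivity and magnetic stripe order occur together in La$_{1.6-x}$Nd$_{0.4}$Sr$_x$CuO$_4$, with $T_c$ lowest where the stripes are most strongly pinned. Here we prove, for a lattice Landau theory of pair, spin, and charge fields with all thermal fluctuations retained, that pinning lowers $T_c$ by at least an explicit amount and never lowers the staggered magnetization. At fixed couplings, $T_c$ is strictly lowest at the commensurate splitting $\epsilon=1/8$, and an orbital magnetic field strictly raises the stripe-ordering temperature. Magnetic order forces a minimum amount of charge order. When fluctuations are weak and Landau's coexistence criterion holds, all three orders occupy the same regions of the sample.

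&nbsp;

Neutron diffraction on La$_{1.6-x}$Nd$_{0.4}$Sr$_x$CuO$_4$ reveals elastic magnetic peaks at $(\frac12\pm\epsilon,\frac12)$ in superconducting crystals with $x=0.12$, 0.15, and 0.20 [1]. From these data Tranquada *et al.* inferred that a charge modulation accompanies the magnetic one, that stripes and superconductivity coexist locally, and that pinning by the octahedral tilts strengthens the stripes at the expense of $T_c$. Spin stripes have since been followed to $x=0.26$ [2], and coexistence has been found in the Hubbard model by simulation [3] and by renormalized mean-field theory [4]. The usual framework for these phenomena is a Landau theory of coupled order parameters [5–7]. Its response to pinning, commensuration, and magnetic field has been treated by mean-field and related approximations [8], large-$N$ methods [9], and Monte Carlo sampling [10]. Such results are approximate or apply to particular parameters, which matters in layered materials with strong fluctuations.

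To learn which conclusions survive arbitrary fluctuations, we have treated the Landau theory exactly. We obtain a lower bound on the charge order in terms of the magnetic order, and a proof of local coexistence. Our main results are explicit lower bounds on the shifts of the transition temperatures caused by tilts, incommensurability, and field. To our knowledge, neither these shifts nor the charge order have previously been bounded rigorously. All of the results are theorems about the effective theory. We report no measurements and do not derive the couplings from an electronic model.

Divide the crystal into $N$ cells of width $\ell$, in units of the lattice spacing. Cell $i$ carries a pair field $\psi_i$, a spin-stripe amplitude $S_i$ (for spins along an easy axis), and a charge-stripe amplitude $\rho_i$ at wave vector $2\epsilon$. The fields are complex, and their moduli $r_i,s_i,n_i$ are scaled to lie in $[0,1]$. Configurations have weight $e^{-F}$, where

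$$F=\sum_i\big[U_\psi(r_i)+U_S(s_i)+U_\rho(n_i)+r_i^2\Gamma_i\big]-\sum_b{\rm Re}(g_bM_b),\qquad \Gamma_i=\gamma_Ss_i^2+\gamma_\rho n_i^2 .\tag{1}$$

The $U_z$ ($z=\psi,S,\rho$) are arbitrary continuous potentials containing the quadratic terms $a_z|z|^2$, and $\gamma_S,\gamma_\rho\ge0$. Each $M_b$ is a monomial either in $\psi,\psi^*$ (the *pair family*) or in $S,S^*,\rho,\rho^*$ (the *stripe family*). The total coupling acting on any one field is bounded independently of $N$.

The pair family contains the Josephson terms $J\psi_i^*\psi_j$, which acquire phases in a magnetic field. The stripe family contains the stiffnesses $K_SS_i^*S_j$ and $K_\rho\rho_i^*\rho_j$, the coupling $\lambda\rho_i^*S_i^2$ [6], and the lock-in term $g\rho_i^4$. The phase of $g$ advances across the stripes by

$$\delta=2\pi(8\epsilon-1)\ell$$

per cell. Pinning by tilts is represented by a smaller $a_\rho$ or a larger $|g|$. We call a family *coherent* if all of its $g_b$ are real and nonnegative. The staggered magnetization is defined by $m_S^2=\liminf N^{-2}\sum_{ij}|\langle S_iS_j^*\rangle|$, and $m_\rho$ and $m_\psi$ are defined likewise. For a coherent family, $m^2$ is the Bragg intensity.

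Consider first the strength of the order. Of two samples with the same $U$ and $\gamma$, we call sample 2 *more striped* than sample 1 if

$$g_b^{(1)}\ge|g_b^{(2)}|\ \ \text{(pair family)},\qquad g_b^{(2)}\ge|g_b^{(1)}|\ \ \text{(stripe family)}.\tag{2}$$

A decrease of $a_S$ or $a_\rho$ is included, because $|S_i|^2$ and $|\rho_i|^2$ are monomials. Then every pair monomial $P$ and stripe monomial $M$ obeys

$$\langle P\rangle_1\ge|\langle P\rangle_2|,\qquad \langle M\rangle_2\ge|\langle M\rangle_1| .\tag{3}$$

Thus sample 2 has the larger $m_S$ and $m_\rho$ and the smaller $m_\psi$, with equality allowed. For two unfrustrated planar fields this is essentially the inequality of Dunlop and of Kunz, Pfister, and Vuillermot [11]. For the phases of a single family it is that of Messager, Miracle-Solé, and Pfister [12]. We combine their arguments, which use Ginibre's method [13], in a form that also gives a quantitative bound.

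Treat the samples as independent replicas. For each family, call the replica with the larger couplings the *leading* one. Write each field as $(\sigma+d)e^{i(u-v)}$ in its leading replica and as $(\sigma-d)e^{i(u+v)}$ in the other. Independent uniform angles $u,v$ reproduce independent uniform phases. Say that a function is of *positive type* if it is an absolutely convergent sum, with nonnegative coefficients, of terms

$$(\text{monomial in the }\sigma\text{'s and }d\text{'s})\times h({\bf u})h({\bf v}),\qquad h\ \text{real}.$$

Sums, products, and exponentials preserve this class.

Let a monomial have moduli $X$ (leading) and $\tilde X$ in the two replicas, and let the integer vector $\bf k$ specify its phase. Both $X\pm\tilde X$ are polynomials in $\sigma,d$ with nonnegative coefficients. For any real $\chi$, put $A={\bf k\cdot u}-\chi/2$ and $A'={\bf k\cdot v}-\chi/2$. Then

$$Y^\pm\equiv X\cos(A-A')\pm\tilde X\cos(A+A')=(X\pm\tilde X)\cos A\cos A'+(X\mp\tilde X)\sin A\sin A'\tag{4}$$

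is of positive type. A coupling equal to $g$ in the leading replica and to $\tilde ge^{-i\chi}$ in the other, with $0\le\tilde g\le g$, contributes to $-F_1-F_2$ the positive-type term

$$Y_b=\tfrac12(g+\tilde g)Y^++\tfrac12(g-\tilde g)Y^-.$$

Since $\psi$ and $S$ lead in opposite replicas, their repulsion contributes

$$-2\gamma_S(\sigma_\psi^2+d_\psi^2)(\sigma_S^2+d_S^2)+8\gamma_S\,\sigma_\psi d_\psi\sigma_Sd_S ,$$

and similarly for $\rho$. The joint weight is therefore a function of positive type times a nonnegative measure that is even in each $d$ separately. Against this measure, a term integrates to zero if any $d$ occurs to an odd power. Otherwise it gives a nonnegative multiple of $(\int h)^2$. Every function of positive type thus has a nonnegative two-replica average $\langle\!\langle\cdot\rangle\!\rangle$.

Averages in a coherent family are real by conjugation symmetry, so the statement $\langle\!\langle Y^-\rangle\!\rangle\ge0$ for all $\chi$ is Eq. (3). The proof is unchanged if any moduli are frozen at common values in the two replicas.

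For the quantitative bound, take any set $B$ of couplings, and let $\kappa$ be the sum of their leading values. Let $\langle\!\langle\cdot\rangle\!\rangle_B$ be the average with these couplings deleted from both samples. Then

$$\langle\!\langle Y^-\rangle\!\rangle\ \ge\ e^{-2\kappa}\sum_{\{p_b\}}\Big\langle\!\Big\langle Y^-\prod_{b\in B}\frac{Y_b^{\,p_b}}{p_b!}\Big\rangle\!\Big\rangle_B ,\tag{5}$$

where the sum runs over any chosen terms of the expansion of $\exp\sum_{b\in B}Y_b$. This holds because every omitted term is nonnegative, and restoring $B$ multiplies each partition function by at most $e^\kappa$. A single term of perturbation theory on a few cells therefore bounds the response of an arbitrarily large sample, even at a critical point.

Two consequences of Eq. (3) will be needed. Freeze the moduli of one family and let the other be coherent. Adding a small positive coupling to $M'$ shows that ${\rm Cov}({\rm Re}M,{\rm Re}M')\ge0$ within the coherent family. If its own moduli $t$ are frozen too, its phases $\Theta$ have couplings $g_bX_b(t)$. Hence $f({\bf k})=\langle\cos{\bf k}\cdot\Theta\rangle_t$ is nonnegative and increases with every modulus.

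The second consequence is that, *when both families are coherent, increasing functions of the moduli of one family are positively correlated.* (A similar step appears in Ref. [14].) Apart from single-field factors, the density of these moduli is $Z(t)W(t)$. Here $Z$ is the integral over their phases and $W$ is the partition function of the other family. For derivatives $\partial,\partial'$ with respect to two different moduli,

$$\partial\partial'\ln Z=\sum_bg_b(\partial\partial'X_b)f({\bf k}_b)+\sum_{b,c}g_bg_c(\partial X_b)(\partial'X_c)\,{\rm Cov}(\cos{\bf k}_b\!\cdot\!\Theta,\cos{\bf k}_c\!\cdot\!\Theta)\ge0 .$$

Also $\partial\partial'\ln W\ge0$, since it is a nonnegative combination of covariances of squared moduli in the other family. The FKG theorem [15] states that a density on a product of intervals whose logarithm has nonnegative mixed derivatives correlates increasing functions positively. This gives the claim.

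We turn next to the charge order. It was not measured at $x=0.20$ in Ref. [1], and the symmetry argument given there leaves its size open. For coherent families with $\lambda>0$, any $i\ne j$, and every integer $p\ge1$, we find

$$\langle\rho_i\rho_j^*\rangle\ge C_iC_j\,\langle S_iS_j^*\rangle^{4+4/p},\qquad C_i=\Big[\frac{\lambda}{2I_0(\lambda)}\Big]^{p+1}\big\langle n_i^{p+2}s_i^{2p+2}\big\rangle ,\tag{6}$$

where $I_0$ and $I_1$ denote modified Bessel functions. Bounded local couplings keep $C_i$ above some $C>0$. Averaging over $i,j$ and using convexity gives $m_\rho\ge C\,m_S^{4+4/p}$.

To prove Eq. (6), freeze all moduli and take two identical replicas. By Eq. (4), the normalized joint weight of the stripe phases is a positive semidefinite kernel in $\bf u$ and $\bf v$. Its matrix element between the plane waves ${\bf k}+{\bf l}$ and ${\bf k}-{\bf l}$ is $f({\bf k})f({\bf l})$, and its diagonal elements are $f({\bf k}\pm{\bf l})$. The Schwarz inequality gives

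$$f({\bf k})^2f({\bf l})^2\le f({\bf k}+{\bf l})\,f({\bf k}-{\bf l}).\tag{7}$$

This is the rotor form of an inequality of Regev and Stephens-Davidowitz [16].

Let $\theta$ and $\alpha$ be the phases of $S$ and $\rho$. Let $\bf k$ represent $\theta_i-\theta_j$, and let $\bf l$ represent $(\alpha_i-2\theta_i)-(\alpha_j-2\theta_j)$. Put $f_q=f(2{\bf k}+q{\bf l})$, so that $f_1=\langle\cos(\alpha_i-\alpha_j)\rangle_t$. We may assume $f({\bf k})f({\bf l})>0$, since otherwise the bound on $f_1$ below is trivial. Equation (7) gives $f_0\ge f({\bf k})^4$ and $f_q^2f({\bf l})^2\le f_{q+1}f_{q-1}$. All $f_q$ are then positive, and iteration yields $f_{1-q}/f_{-q}\le f({\bf l})^{-2q}f_1/f_0$. Multiplying over $q=1,\dots,p$ and using $f_{-p}\le1$, we get

$$f_1\ge f_0^{1+1/p}f({\bf l})^{p+1}\ge f({\bf k})^{4+4/p}f({\bf l})^{p+1}.$$

Deleting every coupling except $\lambda$ shows that $f({\bf l})\ge\omega_i\omega_j$, where

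$$\omega_i=\frac{I_1(\lambda n_is_i^2)}{I_0(\lambda n_is_i^2)}\ge\frac{\lambda n_is_i^2}{2I_0(\lambda)} .$$

Thus $n_in_jf_1$ is bounded below by a product of three nonnegative increasing functions: one for cell $i$, one for cell $j$, and $f({\bf k})^{4+4/p}$. The FKG inequality separates their averages. Jensen's inequality and $\langle f({\bf k})\rangle\ge\langle S_iS_j^*\rangle$ then give Eq. (6).

The limiting exponent 4 cannot be lowered if the prefactor depends only on $\lambda$ and on local moments of the moduli. Take a chain of $N$ cells with unit moduli, $K_S=N/y$, and no other coupling but $\lambda$. As $N\to\infty$, the end-to-end spin correlation tends to $e^{-y/2}$ and the charge correlation to $[I_1(\lambda)/I_0(\lambda)]^2e^{-2y}$, for arbitrarily large $y$. In particular, Eq. (6) would be false with the mean-field exponent 2.

A shielding signal and a Bragg peak could come from different parts of a crystal. To see when they do not, take a uniform periodic lattice of $L^3$ cells, with $L$ even, and write Eq. (1) as

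$$F=\frac1\nu\Big[\sum_iV(\psi_i,S_i,\rho_i)+\sum_{i,\mu,z}c_{z\mu}|z_{i+\mu}-z_i|^2\Big].\tag{8}$$

Here $\nu$ sets the strength of fluctuations. The $c_{z\mu}$ are positive, but may be arbitrarily small in the interlayer direction. The potential $V$ is smooth, with minimum zero, and its lock-in term is either commensurate or absent. In the latter case $\epsilon$ is arbitrary.

Suppose that all three fields are nonzero at every absolute minimum of $V$. *Then there is a $b>0$ such that, for all sufficiently small $\nu$, the following holds with probability tending to one as $L\to\infty$. The three spatial averages $\bar z$ exceed $b$ in modulus, and all three fields lie within $b/2$ of their averages in all but a fraction $12\nu I/b^2$ of the cells.* The constant is

$$I=\sum_z\int\frac{d^3k}{(2\pi)^3}\Big[\sum_\mu c_{z\mu}(1-\cos k_\mu)\Big]^{-1}<\infty .$$

The proof applies Gaussian domination [17]. Collect the real field components in a vector $\phi$, and write the gradient part of $F$ as $(\phi,{\cal A}\phi)$. The theorem states that, for nearest-neighbor gradient terms on an even torus and any single-cell measure,

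$$\langle e^{(w,\phi)}\rangle\le e^{(w,{\cal A}^{-1}w)/4}$$

for all $w$ orthogonal to the uniform modes. Its proof by reflections allows the stiffness to depend on direction and component.

Let $Q=\sum_{i,z}|z_i-\bar z|^2$, and let $\xi$ be half the smallest nonzero eigenvalue of $\cal A$. Averaging over Gaussian $w$ of variance $2\xi$ gives

$$\langle e^{\xi Q}\rangle\le\det(1-\xi{\cal A}^{-1})^{-1/2}\le e^{\xi\,{\rm Tr}{\cal A}^{-1}},\tag{9}$$

with the uniform modes omitted. The probability that $Q>2\,{\rm Tr}{\cal A}^{-1}$ is then at most $e^{-\xi{\rm Tr}{\cal A}^{-1}}$. This vanishes exponentially in $L$, because $\xi\sim L^{-2}$ and ${\rm Tr}{\cal A}^{-1}/N\to\nu I$. So $Q/N\le3\nu I$ with probability tending to one.

Next, restricting every cell to within $\nu$ of one minimum of $V$ bounds the partition function below by $({\rm const}\times\nu^6)^N$. The probability that $\sum_iV>N\sqrt\nu$ is therefore at most $({\rm const}\times\nu^{-6}e^{-1/\sqrt\nu})^N$, which tends to zero for small $\nu$. Since $V$ is Lipschitz, the two estimates give $V(\bar\psi,\bar S,\bar\rho)=O(\sqrt\nu)$. By compactness the averages lie near a minimum of $V$, which supplies $b$. Chebyshev's inequality applied to $Q$ gives the fraction of exceptional cells.

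The hypothesis is Landau's criterion for coexistence [5]. For example, put $y_z=|z|^2-t_z^2$ with $0<t_z<1$, and take $V=\frac12\sum_zu_zy_z^2+y_\psi(\hat\gamma_Sy_S+\hat\gamma_\rho y_\rho)$, where $u_z>0$ and $\hat\gamma=\nu\gamma$. The hypothesis holds if $\hat\gamma_S^2/u_S+\hat\gamma_\rho^2/u_\rho<u_\psi$, and it survives the addition of small $\lambda$ and $g$.

Equation (3) extends the long-range order to samples without reflection symmetry. Any inhomogeneous sample lying, in the sense of Eq. (2), between two such ordered uniform samples has $m_\psi,m_S,m_\rho>0$. Its stripe order also survives any orbital field, and its zero-field superconductivity survives any change in the phases of the stripe couplings.

We now come to the reduction of $T_c$. Equation (3) alone would allow pinning to leave $T_c$ unchanged. As usual in Landau theory, let temperature enter through $a_z=a_z^0+a_z'T$, with $a_z'>0$. We work in a range $0\le T\le T_{\max}$, at the top of which the samples are disordered, and define $T_c$ as the supremum of temperatures with $m_\psi>0$. Let two samples share a coherent pair family, with sample 2 more striped and superconducting at some temperature. Write $\langle\cdot\rangle^r$ for an average at frozen pair moduli. If

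$$\langle\Gamma_i\rangle_2^r-\langle\Gamma_i\rangle_1^r\ge\eta\tag{10}$$

for all $i$, $r$, $T$, and $N$, then

$$T_{c1}-T_{c2}\ge\eta/a_\psi' .\tag{11}$$

To show this, suppose that sample 2 superconducts at $T$, and take $0\le\tau\le\eta/a_\psi'$ with $T+\tau\le T_{\max}$. Let $R(r)$ be the probability density of the pair moduli in sample 1 at $T+\tau$, divided by that in sample 2 at $T$. Then

$$\frac{\partial\ln R}{\partial(r_i^2)}=-a_\psi'\tau+\langle\Gamma_i\rangle^r_{2,T}-\langle\Gamma_i\rangle^r_{1,T+\tau}\ge0 ,$$

because $\langle\Gamma_i\rangle^r_{2,T}\ge\langle\Gamma_i\rangle^r_{2,T+\tau}$ by Eq. (3). The conditional correlation $G(r)=\langle\psi_i\psi_j^*\rangle^r$ is the same increasing function in both cases. Both families of sample 2 are coherent, so the FKG inequality gives

$$\langle\psi_i\psi_j^*\rangle_{1,T+\tau}=\langle GR\rangle_{2,T}\ge\langle G\rangle_{2,T}\langle R\rangle_{2,T}=\langle\psi_i\psi_j^*\rangle_{2,T}.$$

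Sample 1 therefore superconducts at $T+\tau$. It follows that $T+\tau$ cannot reach $T_{\max}$, so $\tau=\eta/a_\psi'$ is allowed. Taking the supremum over $T$ proves Eq. (11).

It remains to find a positive $\eta$. Let sample 2 have $a_\rho$ lower by $\Delta a\ge0$ and a commensurate lock-in $g_2\ge0$. Let sample 1 have lock-in of magnitude $g_1\le g_2$ and mismatch $\delta$. The other couplings are equal, uniform, and coherent. Choose a neighbor $j$ of $i$ across the stripes, and let $B$ consist of all couplings containing $\rho_i$ or $\rho_j$.

With $B$ deleted and $r$ frozen, these two fields are independent of each other and of all others. Their phases are uniform, and each modulus has weight $n\exp[-U_\rho(n)-\gamma_\rho r^2n^2]$. Denote averages and covariances in this weight by $[\,\cdot\,]$ and $[\,\cdot\,;\cdot\,]$. We use Eq. (5) with $Y^-=n_i^2-\tilde n_i^2$, where the tilde marks sample 1, and keep three terms.

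The term of first order in $\Delta a$ is $\Delta a\,[n_i^2;n_i^2]$. The term of second order in the lock-in at $i$ has phase average $(g_2^2n_i^8+g_1^2\tilde n_i^8)/4$, and so contributes $\frac14(g_2^2-g_1^2)[n_i^2;n_i^8]$.

The third term is of fourth order in the bond $K_\rho$ and of first order in each of the two lock-in couplings. Its phase average vanishes unless all six factors come from one replica. For lock-in phases $\chi_i,\chi_j$, the average of

$$\cos^4(\alpha_i-\alpha_j)\cos(4\alpha_i-\chi_i)\cos(4\alpha_j-\chi_j)$$

is $\cos(\chi_i-\chi_j)/32$. Including the factor $1/4!$, the quantity multiplying $Y^-$ is $K_\rho^4\{g_2^2(n_in_j)^8+g_1^2\cos\delta\,(\tilde n_i\tilde n_j)^8\}/768$.

The spin part of $\Gamma_i$ contributes a nonnegative amount by Eq. (3). Equation (10) therefore holds with

$$\eta=\gamma_\rho e^{-2\kappa}\min\Big\{\Delta a\,[n_i^2;n_i^2]+\Big(\frac{g_2^2-g_1^2}{4}+\frac{K_\rho^4\,(g_2^2-g_1^2\cos\delta)}{768}\,[n_j^8]\Big)[n_i^2;n_i^8]\Big\},\tag{12}$$

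where the minimum is over $r_i,r_j\in[0,1]$ and $T$. Each covariance involves two strictly increasing functions of one variable, so it is positive, and continuity keeps it away from zero.

For $\gamma_\rho>0$, *any increase of pinning thus strictly lowers $T_c$, while $m_S$ cannot decrease.* The stripes need not be statically ordered. The case $g_1=g_2=0$ covers pinning by tilts alone, at any $\epsilon$.

The same formula isolates the role of the peak splitting. With $\Delta a=0$ and $g_1=g_2=g$,

$$T_c(\epsilon)-T_c(\tfrac18)\ \ge\ \frac{\gamma_\rho e^{-2\kappa}K_\rho^4g^2}{768\,a_\psi'}\,(1-\cos\delta)\,\min\,[n_j^8][n_i^2;n_i^8] .\tag{13}$$

For $\gamma_\rho,K_\rho,g>0$, commensuration is the unique minimum of $T_c$ over the range $|\delta|\le\pi$ that the cells can resolve. This form of the 1/8 anomaly holds whether the mismatched stripes stay locked, form discommensurations, or melt.

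A magnetic field is treated by exchanging the families. Sample 1 is now coherent and stripe-ordered at some temperature, and sample 2 differs by a flux $\Phi$ through each in-plane plaquette. Freeze the stripe moduli, and let $B$ contain all couplings of the four $\psi$'s on a plaquette. In Eq. (5), keep the product of its four Josephson terms. Again all factors must come from one replica, and their phase average is $\frac18\cos(2\pi\Phi/\Phi_0)$, with $\Phi_0$ the flux quantum. The field therefore lowers $\langle r_i^2\rangle$ by at least

$$\zeta=\tfrac18e^{-2\kappa}J^4\big(1-\cos(2\pi\Phi/\Phi_0)\big)\,\min[r^2;r^2]\,\big(\min[r^2]\big)^3,$$

where the weight is now $r\exp[-U_\psi(r)-\Gamma r^2]$ and the minima are over $\Gamma$ and $T$.

Let $R$ be the density of the stripe moduli in the field at $T+\tau$, divided by that in zero field at $T$. As before, $\partial\ln R/\partial(s_i^2)\ge\gamma_S\zeta-a_S'\tau$ and $\partial\ln R/\partial(n_i^2)\ge\gamma_\rho\zeta-a_\rho'\tau$. The FKG inequality in the zero-field sample then shows that the spin-ordering temperature obeys

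$$T_S(\Phi)-T_S(0)\ge\zeta\,\min(\gamma_S/a_S',\ \gamma_\rho/a_\rho') ,\tag{14}$$

as does the charge-ordering temperature.

The enhancement also has a ceiling. At frozen $r$, the pair field only raises $a_S$ and $a_\rho$. Equation (3) therefore gives, for every stripe monomial at fixed $T$,

$$\langle M\rangle_{\Phi=0}\le\langle M\rangle_\Phi\le\langle M\rangle_{\psi\equiv0}.\tag{15}$$

These results bear on several experiments. The $x=0.12$ crystal of Ref. [1] has the largest tilt and is nearly commensurate, and it has the largest $m_S$ and lowest $T_c$, in the order required by Eqs. (3) and (11). Doping changes other coefficients as well, so a cleaner test would vary the tilt at fixed $x$. Ma *et al.* [2] have argued that charge stripes compete with superconductivity while spin stripes do not. Equations (3) and (12) remain valid at $\gamma_S=0$, so an anticorrelation of $m_S$ and $T_c$ is compatible with that view. Martinelli *et al.* [18] find that charge order in La$_{1.875}$Sr$_{0.125}$CuO$_4$ grows without saturation up to 44 T, and attribute this to a direct coupling of the field to the spins. For coherent stripes, Eq. (15) limits what orbital competition can produce, with vortex liquids and pair fluctuations included.

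The scope of the theorems is set by Eq. (1). The signs of the local couplings are assumed. We have not treated isotropic Heisenberg spins, a repulsion between stripe fields, or the phase-sensitive coupling of $\psi$ to a pair-density wave [7]. Stripe long-range order is not claimed with random fields or a mismatched lock-in term. The factor $e^{-2\kappa}$ makes Eqs. (12)–(14) conservative, and they should not be read as estimates of the observed shifts.

In summary, the three inferences of Ref. [1] become theorems in the fluctuating Landau theory. Magnetic order guarantees a definite amount of charge order, the three orders coexist cell by cell when Landau's criterion holds and fluctuations are weak, and pinning strictly lowers $T_c$. The same method proves that $T_c$ is lowest at $\epsilon=1/8$ and that an orbital field raises the stripe-ordering temperature. Whether similar inequalities hold for an electronic Hamiltonian remains open.

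&nbsp;

[1] J. M. Tranquada, J. D. Axe, N. Ichikawa, A. R. Moodenbaugh, Y. Nakamura, and S. Uchida, Phys. Rev. Lett. **78**, 338 (1997).

[2] Q. Ma *et al.*, arXiv:2009.04627.

[3] H. Xu *et al.*, Science **384**, eadh7691 (2024).

[4] R. Scholle, P. M. Bonetti, W. Metzner, and D. Vilardi, arXiv:2602.20073.

[5] K.-S. Liu and M. E. Fisher, J. Low Temp. Phys. **10**, 655 (1973); Y. Imry, J. Phys. C **8**, 567 (1975).

[6] O. Zachar, S. A. Kivelson, and V. J. Emery, Phys. Rev. B **57**, 1422 (1998).

[7] E. Fradkin, S. A. Kivelson, and J. M. Tranquada, Rev. Mod. Phys. **87**, 457 (2015).

[8] G. Baskaran, cond-mat/9910161; C. Morais Smith, A. H. Castro Neto, and A. V. Balatsky, cond-mat/0012080; E. Kaneshita, I. Martin, and A. R. Bishop, cond-mat/0701600.

[9] E. Demler, S. Sachdev, and Y. Zhang, Phys. Rev. Lett. **87**, 067202 (2001).

[10] L. E. Hayward, D. G. Hawthorn, R. G. Melko, and S. Sachdev, Science **343**, 1336 (2014).

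[11] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); H. Kunz, C.-E. Pfister, and P. A. Vuillermot, J. Phys. A **9**, 1673 (1976).

[12] A. Messager, S. Miracle-Solé, and C.-E. Pfister, Commun. Math. Phys. **58**, 19 (1978).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). Strict shifts of critical points in percolation and Ising models were obtained, by a different method, by M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[14] M. Campbell and L. Chayes, J. Phys. A **31**, L255 (1998).

[15] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971); C. J. Preston, *ibid.* **36**, 233 (1974).

[16] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[17] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, *ibid.* **62**, 1 (1978).

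[18] L. Martinelli *et al.*, arXiv:2606.07349.
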